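\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HE}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\big\langle #1 \big\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The tropical loop equation\\ without tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borinsky showed that the effective action of massive scalar quantum field theory has a limit when the dimension and the exponent of the propagator tend to zero together, and that a non-linear PDE, the tropical loop equation, determines this limit. We give a short proof that works with ordinary Feynman integrals throughout. The mass derivative of such an integral has one term for each edge. An inequality for spanning trees traps this term between two explicit multiples of the integral in which the edge is cut, and the two bounds meet in the limit. This gives the existence of the limit, its value and the rate of convergence in one induction. The loop equation then follows from Dyson's series.
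\end{abstract}

\section{Introduction}
\subsection{Motivation}

Take a massive scalar field with interaction $\sum_{k\geq 3}\lambda_k\varphi^k/k!$, replace its propagator by $(p^2+m^2)^{-\xi}$, and replace the dimension $D$ by $D\xi$. At $\xi=1$ this is the usual theory, whose perturbative coefficients are very hard to compute. As $\xi\to0^+$, every Feynman graph still contributes, but the sum over graphs becomes tractable. Borinsky~\cite{B} proved that the effective action tends to a power series $\Gamma^\tr$ in $\varphi,\lambda_3,\lambda_4,\ldots$, which is determined by the \emph{tropical loop equation}
\begin{gather}
\label{eq:pde}
\PP_D\,\Gamma^\tr=\big(1-\partial_\varphi^2\Gamma^\tr\big)^{-1}-1,\\
\notag
\PP_D=-D-\Big(1-\frac D2\Big)\varphi\,\partial_\varphi+\sum_{k\geq3}\Big(k-D\Big(\frac k2-1\Big)\Big)\lambda_k\,\partial_{\lambda_k},
\end{gather}
and the boundary condition
\begin{equation}
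\label{eq:boundary}
\lim_{\hbar\to0}\hbar\,\Gamma^\tr\big(\hbar^{-1/2}\varphi,\hbar^{1/2}\lambda_3,\ldots,\hbar^{k/2-1}\lambda_k,\ldots\big)=\sum_{k\geq3}\lambda_k\frac{\varphi^k}{k!}.
\end{equation}
His polynomial-time sampling algorithm rests on this result, as do later computations at hundreds of loops~\cite{BP,MW}. Neither the limit nor the equation mentions a tropical object, so it is natural to look for a direct passage from one to the other.

\subsection{Overview of the results}

We reprove the exact solution, that is, Theorems~9 and~13 of~\cite{B}, for arbitrary couplings. The central step is Proposition~\ref{prop:cut}. It says that the Feynman integrals $A(G)$ at zero momentum and unit mass satisfy
\begin{equation}
\label{eq:rec}
\omega_D(G)\,A(G)=\sum_{e\in E_G}\kappa_{G,e}\,A(G\setminus e),
\end{equation}
where $\omega_D(G)$ is the power-counting degree of $G$ and $\kappa_{G,e}=1+\bigO(\xi)$, with explicit bounds. The limit (Theorem~\ref{thm:limit}) and the loop equation (Theorem~\ref{thm:pde}) follow quickly.

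These proofs are self-contained, and they establish~\eqref{eq:pde} as an identity of rational functions of $D$. We quote an outside result only once, in Section~\ref{sec:div}, to extend the limit formula to dimensions where the integrals diverge. The sampling algorithm of~\cite{B} is not treated here.

\subsection{Relation to previous works}

The limit of a single integral is the Hepp bound, which Panzer~\cite{P} introduced as a tropicalized Feynman integral. Its edge recursion is central in~\cite{B20,Sal}.

The proof in~\cite{B} has four stages. It tropicalizes both Symanzik polynomials and takes the limit under the integral sign (Lemma~1 and Proposition~2 there). It identifies the tropical integral with the Hepp bound by decomposing the domain according to the longest edge (statements~5 to~8). It proves by a separate induction that the Hepp bound factorizes (Proposition~4). Finally, it sums over graphs (statements~10 to~13).

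Equation~\eqref{eq:rec} replaces the first two stages. It requires no tropical polynomial, no decomposition of the domain and no interchange of a limit with an integral. The third stage disappears, because we sum over graphs before taking the limit, when factorization is just Fubini's theorem. For the last stage we keep Borinsky's idea of opening a 1PI graph into a chain. In our order of argument this is the classical Dyson series~\cite{Dy}, and labelling the half-edges reduces it to one bijection. The exchange of edges in spanning forests that we use is standard, and it also underlies Lemmas~6 and~8 of~\cite{B}.

Borinsky asked for a derivation of~\eqref{eq:pde} by the functional renormalization group. Benedetti~\cite{Ben} gave one, by showing that the local potential approximation of the Wetterich equation becomes exact in the limit, for a whole class of infrared cutoffs. The reading of $\PP_D$ as a Callan--Symanzik operator appears in~\cite{BRK}. We share with these works the idea of varying the mass scale, which goes back to~\cite{Ca,Sy}. Applying it to one graph at a time avoids the functional flow equation and its momentum-dependent vertices. Moult and Wang~\cite{MW} integrate out the Schwinger parameter of a single edge for numerical purposes. To our knowledge, the two-sided estimate~\eqref{eq:rec} and the proof built on it are new.

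\subsection{Plan of the paper}

Section~\ref{sec:pre} fixes the notation and proves two elementary lemmas. Section~\ref{sec:main} contains the proof of the exact solution. Section~\ref{sec:persp} notes two further consequences of the argument.

\subsection{A brief overview of the argument}

The following picture is only a guide to the proof. At zero momentum, the integral of $G$ is proportional to $(m^2)^{-\xi\omega_D(G)}$. So $-\partial/\partial m^2$ at $m=1$ multiplies it by $\xi\omega_D(G)$. The same derivative acts on each propagator in turn, where it produces a factor $\xi$ and raises the exponent from $\xi$ to $1+\xi$. The exponent of an edge is the mean of its Schwinger parameter. For small $\xi$, the differentiated edge is therefore much longer than all the others, and it behaves as if it were cut. This is~\eqref{eq:rec}. Summed over graphs, its two sides become the two sides of~\eqref{eq:pde}.

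\section{Preliminaries}
\label{sec:pre}
\subsection{Graphs and generating functions}

A \emph{graph} $G$ on a finite set $X$ of half-edges consists of a partition $V_G$ of $X$ into \emph{vertices} of size at least $3$, and a set $E_G$ of disjoint pairs in $X$, the \emph{edges}. The $n(G)$ unpaired half-edges are the \emph{legs}. Cutting an edge $e$ into two legs gives the graph $G\setminus e$. We identify a subset $\gamma\subset E_G$ with the graph in which all other edges are cut. A \emph{bridge} is an edge that lies on no cycle, and $G$ is \emph{1PI} if it is connected and has no bridge. With $L(G)$ the first Betti number, put
\[
\omega_D(G)=|E_G|-\frac D2L(G),\qquad w(G)=\varphi^{n(G)}\prod_{v\in V_G}\lambda_{|v|}.
\]
The generating function of a graph invariant $F$ is
\begin{equation}
\label{eq:gf}
\Phi[F]=\sum_{G\in\mathcal G}\frac{w(G)}{|\Aut'(G)|}\,F(G)=\sum_{N\geq1}\frac1{N!}\sum_{G\text{ 1PI on }\{1,\ldots,N\}}w(G)\,F(G).
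\end{equation}
Here $\mathcal G$ is the set of isomorphism classes of 1PI graphs, and $\Aut'(G)$ may permute the legs. The two sums agree because a class with $N$ half-edges has $N!/|\Aut'(G)|$ members on $\{1,\ldots,N\}$. Only finitely many graphs contribute to each monomial.

Write $F^\cut(G)=\sum_{e\in E_G}F(G\setminus e)$. As in~\cite{B}, the \emph{Hepp bound} $\HE_D(G)\in\Q(D)$ is defined to be $1$ on graphs without edges and to satisfy
\begin{equation}
\label{eq:hepp}
\omega_D\,\HE_D=\HE_D^\cut .
\end{equation}
(On graphs without edges, both sides vanish.) The \emph{tropical effective action} is $\Gamma^\tr=\Phi[\HE_D]$. We use nothing about the Hepp bound beyond this definition.

The rescaling in~\eqref{eq:boundary} multiplies a monomial $M=\varphi^n\prod_k\lambda_k^{v_k}$ by $\hbar^{\ell(M)}$, where $\ell(M)=1-\frac n2+\sum_k(\frac k2-1)v_k$ is its \emph{loop order}. The definition of $\PP_D$ reads
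\begin{equation}
\label{eq:eigen}
\PP_DM=\Big(\sum_kkv_k-n-D\,\ell(M)\Big)M .
\end{equation}
If $M=w(G)$ with $G$ connected, then $\sum_kkv_k-n=2|E_G|$ and $\ell(M)=1+|E_G|-|V_G|=L(G)$. Hence
\begin{equation}
\label{eq:PD}
\PP_D\,\Phi[F]=2\,\Phi[\omega_DF].
\end{equation}

\subsection{Feynman integrals as averages}

Give each edge a parameter $x_e>0$ and let
\[
S=\sum_{e\in E_G}x_e,\qquad \UU_G=\sum_T\prod_{e\notin T}x_e,\qquad b=-\frac{D\xi}2,
\]
where $T$ runs over the maximal forests of $G$, that is, the choices of a spanning tree in each component. Fix a mass $m>0$ and Euclidean momenta $p_1,\ldots,p_n$ with sum zero, measured in units of the auxiliary scale $\mu$ of~\cite{B}. The Feynman integral of a 1PI graph with $n$ numbered legs is
\begin{equation}
\label{eq:feyn}
\widetilde I^\xi_G=(4\pi)^{bL(G)}\int_{\R_{>0}^{E_G}}\UU_G^{\,b}\,e^{-\VV_G}\prod_{e\in E_G}\frac{x_e^{\xi-1}\dd x_e}{\Gamma(\xi)},
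\qquad
\VV_G=m^2S+\frac1{\UU_G}\sum_{W}p(W)^2\prod_{e\notin W}x_e .
\end{equation}
Here $W$ runs over the spanning two-forests, and $p(W)$ is the momentum entering one of the two trees. Integrating out the overall scale of the $x_e$ gives the projective form used in~\cite{B}. With the momentum-conserving delta function removed, the 1PI correlation functions are
\begin{equation}
\label{eq:corr}
\widetilde\Gamma^\xi_n(p_1,\ldots,p_n)=\sum_{G}\frac{\prod_{v\in V_G}\lambda_{|v|}}{|\Aut(G)|}\,\widetilde I^\xi_G ,
\end{equation}
where $G$ runs over the classes of 1PI graphs with $n$ numbered legs and $\Aut(G)$ fixes the legs. Since the legs can be numbered in $n!$ ways, replacing $\widetilde I^\xi_G$ by $F(G)$ in this sum gives $\partial_\varphi^n\Phi[F]|_{\varphi=0}$.

Let $\langle\,\cdot\,\rangle$ denote the average over independent variables $x_e$, each with the probability density $x^{\xi-1}e^{-x}/\Gamma(\xi)$. For any graph, connected or not, set
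\[
A(G)=\avg{\UU_G^{\,b}} .
\]
Up to the power of $4\pi$, this is~\eqref{eq:feyn} at $m=1$ and zero momenta. We call $D\in\R$ \emph{convergent for $G$} if $\omega_D(\gamma)>0$ for all non-empty $\gamma\subset E_G$. This is the usual power-counting condition, and it passes from $G$ to $G\setminus e$. Every $D<2$ is convergent for every graph, because $0\leq L(\gamma)\leq|\gamma|$.

\subsection{Scaling and exchange}

We write $(a)_t=\Gamma(a+t)/\Gamma(a)$, so that $\langle x_e^t\rangle=(\xi)_t$ for $t>-\xi$.

\begin{lemma}
\label{lmm:scale}
Let $E_G\neq\emptyset$, let $f\geq0$ be measurable and homogeneous of degree $k$ in the $x_e$, and put $a=\xi|E_G|+k$. If $a>0$ and $a+t>0$, then $\langle S^tf\rangle=(a)_t\,\langle f\rangle$ in $[0,\infty]$.
\end{lemma}
\begin{proof}
Substitute $x_e=Sy_e$ with $\sum_ey_e=1$. Then $\langle S^tf\rangle$ is $\int_0^\infty S^{a+t-1}e^{-S}\dd S=\Gamma(a+t)$ times an integral over $y$ that does not depend on $t$.
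\end{proof}

\begin{lemma}
\label{lmm:exch}
If $e$ is a bridge, then $\UU_G=\UU_{G\setminus e}$. Otherwise,
\[
x_e\,\UU_{G\setminus e}\leq\UU_G\leq S\,\UU_{G\setminus e}.
\]
\end{lemma}
\begin{proof}
A bridge lies in every maximal forest, which gives the first claim. If $e$ is not a bridge, the maximal forests that avoid $e$ contribute exactly $x_e\UU_{G\setminus e}$ to $\UU_G$. In any other maximal forest we can exchange $e$ for some edge $e'\neq e$, so its monomial occurs in $x_{e'}\UU_{G\setminus e}$. Different forests have different monomials, and the upper bound follows.
\end{proof}

\section{The exact solution}
\label{sec:main}
\subsection{Cutting an edge of a Feynman integral}

Both bounds in Lemma~\ref{lmm:exch} can be integrated exactly.

\begin{proposition}
\label{prop:cut}
Let $D$ be convergent for $G$, let $\xi>0$, and suppose that $1+\xi+b>0$, as is the case if $D<2$ or $\xi$ is small. Then $A(G)$ is finite and
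\[
\omega_D(G)\,A(G)=\sum_{e\in E_G}\kappa_{G,e}\,A(G\setminus e),
\]
where $\kappa_{G,e}=1$ if $e$ is a bridge, and otherwise $\kappa_{G,e}$ lies between
\begin{equation}
\label{eq:kappa}
(1+\xi)_b\qquad\text{and}\qquad\big(1+\xi+\xi\,\omega_D(G\setminus e)\big)_b .
\end{equation}
\end{proposition}
\begin{proof}
If $G$ has no edges, then $A(G)=1$ and both sides vanish. So let $E_G\neq\emptyset$, and assume by induction that all $A(G\setminus e)$ are finite. The function $\UU_G^{\,b}$ has degree $bL(G)$, and Lemma~\ref{lmm:scale} with $t=1$ gives
\[
\xi\,\omega_D(G)\,A(G)=\avg{S\,\UU_G^{\,b}}=\sum_{e\in E_G}\avg{x_e\,\UU_G^{\,b}} .
\]
As $\UU_{G\setminus e}$ does not involve $x_e$, we have $\langle x_e\,\UU_{G\setminus e}^{\,b}\rangle=\xi A(G\setminus e)$. If $e$ is a bridge, this is the term belonging to $e$. Otherwise, Lemma~\ref{lmm:exch} shows that, for either sign of $b$, this term lies between
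\begin{align*}
\avg{x_e^{\,b}\cdot x_e\,\UU_{G\setminus e}^{\,b}}&=(1+\xi)_b\cdot\xi A(G\setminus e)\qquad\text{and}\\
\avg{S^{b}\cdot x_e\,\UU_{G\setminus e}^{\,b}}&=\big(1+\xi+\xi\,\omega_D(G\setminus e)\big)_b\cdot\xi A(G\setminus e).
\end{align*}
The first equality uses $\langle x_e^{1+b}\rangle=\xi\,(1+\xi)_b$. The second is Lemma~\ref{lmm:scale} with $t=b$ and $k=1+bL(G\setminus e)$. Dividing by $\xi$ completes the proof.
\end{proof}

\subsection{The tropical limit}

\begin{theorem}
\label{thm:limit}
Let $D$ be convergent for $G$. Then $A(G)=\HE_D(G)+\bigO(\xi)$ as $\xi\to0^+$. If $G$ is 1PI, then also $\widetilde I_G^\xi=\HE_D(G)+\bigO(\xi)$, for any $m>0$ and any Euclidean momenta. Consequently,
\begin{equation}
\label{eq:limit}
\widetilde\Gamma^\xi_n(p_1,\ldots,p_n)=\partial_\varphi^n\Gamma^\tr\big|_{\varphi=0}+\bigO(\xi)
\end{equation}
holds for the coefficient of each monomial in the couplings, whenever $D$ is convergent for the graphs that contribute to it.
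\end{theorem}
\begin{proof}
All four Gamma functions in~\eqref{eq:kappa} have argument $1+\bigO(\xi)$, so $\kappa_{G,e}=1+\bigO(\xi)$. The first claim follows by induction on $|E_G|$, on comparing Proposition~\ref{prop:cut} with~\eqref{eq:hepp}.

Now let $G$ be 1PI. Each spanning two-forest becomes a spanning tree after adding a suitable edge, so its monomial occurs in $S\,\UU_G$. Hence there are constants $c_1,c_2>0$, independent of $\xi$, with
\begin{equation}
\label{eq:V}
c_1S\leq\VV_G\leq c_2S,
\end{equation}
for instance $c_1=m^2$ and $c_2=m^2+\sum_Wp(W)^2$. If we replace $\VV_G$ by $cS$ in~\eqref{eq:feyn} and rescale the $x_e$, we get $(4\pi)^{bL(G)}c^{-\xi\omega_D(G)}A(G)$. Thus $\widetilde I^\xi_G$ lies between two numbers of the form $(1+\bigO(\xi))A(G)$. Inserting this in~\eqref{eq:corr} gives~\eqref{eq:limit}.
\end{proof}

The remainder is printed as $o(\xi)$ in~\cite[Theorem~9]{B}. What is proved there, and restated in~\cite{BRK}, is $o(1)$. The order $\bigO(\xi)$ cannot be improved: at $D=0$, the coefficient of $\lambda_3$ in $\widetilde\Gamma_1^\xi$ is $\frac12m^{-2\xi}$.

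\subsection{The tropical loop equation}

The right-hand side of~\eqref{eq:pde} is already present at finite $\xi$, as Dyson's series at zero momentum.

\begin{proposition}
\label{prop:dyson}
For $D<2$ and $\xi>0$, we have $\;2\,\Phi[A^\cut]=\sum_{r\geq1}\big(\partial_\varphi^2\Phi[A]\big)^r$.
\end{proposition}
\begin{proof}
We use the labelled form of~\eqref{eq:gf}. The left-hand side counts 1PI graphs $G$ with an oriented edge $e$, weighted by $w(G)A(G\setminus e)$. Cut $e$ and all bridges of $G\setminus e$. The remaining components are 1PI. Contracting each of them to a point turns $G\setminus e$ into a tree. It therefore turns $G$ into a connected bridgeless graph with one loop, which is a cycle. Walking around this cycle, starting along $e$, lists the components as $G_1,\ldots,G_r$ and gives each of them an entry leg and a different exit leg.

Conversely, take any such list of 1PI graphs whose half-edges partition $\{1,\ldots,N\}$. Join the exit of each graph to the entry of the next, cyclically, and let $e$ be the edge from $G_r$ to $G_1$. The resulting graph $G$ is 1PI, and the bridges of $G\setminus e$ are the other $r-1$ new edges. So the two constructions are inverse to each other.

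We have $\UU_{G\setminus e}=\prod_i\UU_{G_i}$, and the factors depend on disjoint sets of variables. Therefore
\[
w(G)\,A(G\setminus e)=\prod_{i=1}^r\varphi^{-2}\,w(G_i)\,A(G_i).
\]
Summing $\varphi^{-2}w(G_i)$ over the choices of entry and exit gives $\partial_\varphi^2w(G_i)$. If $G_i$ has $N_i$ half-edges, the labels can be distributed in $N!/\prod_iN_i!$ ways. So the lists of length $r$ contribute $(\partial_\varphi^2\Phi[A])^r$.
\end{proof}

\begin{theorem}
\label{thm:pde}
The tropical effective action satisfies the tropical loop equation~\eqref{eq:pde} and the boundary condition~\eqref{eq:boundary}. It is the only series in $\Q(D)[\![\varphi,\lambda_3,\lambda_4,\ldots]\!]$ that does so.
\end{theorem}
\begin{proof}
Fix $D<2$ and let $\xi\to0^+$ in Proposition~\ref{prop:dyson}. Each coefficient is a polynomial in finitely many values of $A$, and $A\to\HE_D$ by Theorem~\ref{thm:limit}. Together with~\eqref{eq:PD} and~\eqref{eq:hepp}, this gives
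\[
\PP_D\,\Gamma^\tr=2\,\Phi[\omega_D\HE_D]=2\,\Phi[\HE_D^\cut]=\sum_{r\geq1}\big(\partial_\varphi^2\Gamma^\tr\big)^r .
\]
The coefficients on both sides are rational in $D$ and agree for all $D<2$. So they are equal, which proves~\eqref{eq:pde}.

Condition~\eqref{eq:boundary} says that no term has negative loop order and that the part of loop order $0$ is $\sum_k\lambda_k\varphi^k/k!$. It holds for $\Gamma^\tr$ because a 1PI graph without loops is a single vertex. For uniqueness, note that a non-zero product $\prod_i\partial_\varphi^2M_i$ of differentiated monomials has loop order $1+\sum_i\ell(M_i)$. So, for any solution, the part of loop order $\ell>0$ on the right of~\eqref{eq:pde} is fixed by the terms of lower order. By~\eqref{eq:eigen}, $\PP_D$ multiplies each monomial of order $\ell$ by a non-zero element of $\Q(D)$. Induction on the integer $2\ell$ determines all coefficients.
\end{proof}

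\subsection{Dimensions in which the integrals diverge}
\label{sec:div}

Theorem~\ref{thm:pde} needs no restriction on $D$. To state Theorem~\ref{thm:limit} outside the convergent range, one first has to define the integrals there. This is done by Speer's theorem~\cite{Sp69,Sp74,Sp75}: \emph{for $m>0$ and Euclidean momenta, the integral~\eqref{eq:feyn} extends to a meromorphic function of $(\xi,d)\in\CC^2$, where $d=D\xi$, whose poles lie on the lines $\xi|\gamma|-dL(\gamma)/2=-j$ with $\emptyset\neq\gamma\subset E_G$ and $j=0,1,2,\ldots$}

\begin{corollary}
The continued integral satisfies $\widetilde I_G^\xi=\HE_D(G)+\bigO(\xi)$ for every $D\in\CC$ such that $\omega_D(\gamma)\neq0$ for all non-empty $\gamma\subset E_G$. In particular, each coefficient of~\eqref{eq:limit} is valid for all but finitely many $D$.
\end{corollary}
\begin{proof}
Let $\Delta$ be an open disc centred at $0$ in the $D$-plane, with the finitely many excluded points removed. For $D\in\Delta$ and all sufficiently small complex $\xi\neq0$, we have $0<|\xi\,\omega_D(\gamma)|<1$ for every non-empty $\gamma$. So $\widetilde I^\xi_G$ has a Laurent expansion $\sum_ja_j(D)\xi^j$ with coefficients holomorphic on $\Delta$, and for fixed $D$ it has at most a pole at $\xi=0$. For real $D<2$, Theorem~\ref{thm:limit} forces $a_j(D)=0$ for $j<0$ and $a_0(D)=\HE_D(G)$. Since $\Delta$ is connected, these identities hold on all of $\Delta$, whose radius was arbitrary.
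\end{proof}

\section{Perspectives \& generalizations}
\label{sec:persp}

\begin{itemize}
\item The argument also says how far the loop equation is from being true before the limit is taken. Let $D<2$ and let $\xi>0$ be arbitrary, so that the undeformed theory $\xi=1$ is included. By~\eqref{eq:PD} and Propositions~\ref{prop:cut} and~\ref{prop:dyson}, for a 1PI graph $G$ with at least one edge, the coefficient of $w(G)$ in $\PP_D\Phi[A]$ equals its coefficient in $(1-\partial_\varphi^2\Phi[A])^{-1}-1$ times a number between $(1+\xi)_b$ and $(1+\xi\omega_D(G)-b)_b$. It would be interesting to know what these inequalities imply about large orders.

\item The kinematics enter Theorem~\ref{thm:limit} only through~\eqref{eq:V}. The theorem therefore holds for any masses and momenta for which $\VV_G/S$ is bounded above and below by positive constants.
\end{itemize}

\end{document}
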